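# COVERING THE SPHERE BY SETS OF GIVEN DIAMETER

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least number of sets of angular diameter $2\varphi$ that cover the sphere $S^{n-1}$ is, up to absolute constants,
$$\frac{\sqrt n\,\cos\varphi}{\sin^{n-1}\varphi}$$
whenever $\cos\varphi\ge(\frac{\log n}{n})^{1/4}$. At the end of this range, a covering by caps of the same diameter needs at least $c\sqrt{n/\log n}$ times as many sets.

---

For $0<\varphi<\frac\pi2$ let $N(n,\varphi)$ be the least number of sets of angular diameter at most $2\varphi$ that cover the unit sphere of $\mathbb R^n$. This is the chromatic number of the Borsuk graph, in which two points are joined when their angle exceeds $2\varphi$. For $\varphi\ge\frac\pi6$ it is also the least number of parts of diameter at most $2\sin\varphi$ into which the unit ball can be divided. Kalai [K, Problem 4.6(i)] asked for this number. It enters the known bounds for Borsuk numbers [T], and Borsuk graphs are used to estimate Gromov–Hausdorff distances between spheres [LMW].

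The obvious sets to use are caps. Let $M(n,\varphi)$ be the least number of caps of radius $\varphi$ that cover the sphere, and let $m(\varphi)$ be the normalized measure of one of them. Borsuk [B] proved that $N\ge n+1$. No set of diameter $2\varphi$ has larger measure than a cap, so $Nm\ge1$; see Larman and Tamvakis [LT] for a lower bound in the case of $n+1$ parts. Coverings by random caps go back to Rogers [R]. Böröczky and Wintsche [BW] obtained
$$Nm\le Mm\le Cn\log(2+n\cos^2\varphi),$$
and Dumer [D] showed that $Mm\le(\frac12+o(1))n\log n$. In Euclidean space, Coxeter, Few and Rogers [CFR] proved that every covering by equal balls has density at least $cn$; compare [G] for the sphere. For arbitrary sets of given diameter, these results leave a gap of order $n\log n$.

We close this gap for all angular diameters up to $\pi-O((\frac{\log n}n)^{1/4})$. In that range $Nm$ has order $n\cos^2\varphi$. Since $Mm$ is never below $cn$, caps are far from optimal when $\cos\varphi$ is small.

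The saving comes from the following observation. If a point slightly outside a cap is added to the cap, the diameter condition fails only near the reflection of that point in the center. We can therefore start with too few random caps and attach each uncovered point to a center for which the reflected point is surrounded by well covered points. The closer the caps are to hemispheres, the smaller is the region that must be checked, relative to the scale on which the covering changes.

In the lower bound there are two obstacles. The sets have neither a center nor a regular boundary; the functional Santaló inequality supplies substitutes for both. There is also no Delone triangulation; its barycentric coordinates are replaced by a Lipschitz partition of unity that comes from a saddle point problem.

The unit sphere is denoted by $S$ and its normalized measure by $\sigma$. We put
$$\tau=\cos\varphi,\qquad r=\sin\varphi,\qquad k=n\tau^2,\qquad \nu=\frac n{r^2},\qquad m=m(\varphi),$$
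so that $k/\nu=\tau^2r^2$. Two points $x,y\in S$ make an angle of at most $2\varphi$ if and only if $|x-y|\le2r$, or equivalently $|x+y|\ge2\tau$. The Euclidean distance to a set is written $\operatorname{dist}$.

Polar coordinates with pole $u$ are $x=u\cos\omega+y\sin\omega$, where $y$ is a unit vector orthogonal to $u$. The average over $y$ is $E_y$. The angle $\omega$ has distribution $dm(\omega)=\kappa_n\sin^{n-2}\omega\,d\omega$, with $\kappa_n\asymp\sqrt n$.

The letters $c,C$ denote positive absolute constants, and $C_s$ depends only on $s$. The sign $\asymp$ means equality up to absolute constant factors. Terms $o(1)$ refer to $n\to\infty$ and are uniform in $\varphi$.

**Theorem 1.** *Let $n\ge2$, $0<\varphi<\frac\pi2$ and $k=n\cos^2\varphi$.*

*(i) $N(n,\varphi)\,m\ge ck$.*

*(ii) If $k\ge\sqrt{n\log n}$, then $N(n,\varphi)\,m\le Ck$.*

*(iii) If $2\le k\le\sqrt{n\log n}$, then $N(n,\varphi)\,m\le Cn\,\dfrac{\log k}{\sqrt k}$.*

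*(iv) $M(n,\varphi)\,m\ge cn$.*

The formula in the abstract follows from (i), (ii) and Lemma 2(ii) below. For $k\ge2$ we also get
$$\frac{M(n,\varphi)}{N(n,\varphi)}\ge c\,\min\Big\{\frac nk,\ \frac{\sqrt k}{\log k}\Big\},$$
and for $k=\sqrt{n\log n}$ the ratio is at least $c\sqrt{n/\log n}$. If $k$ stays bounded as $n\to\infty$, both numbers have order $n$, by Borsuk's theorem and Lemma 10. Thus, when $n\to\infty$ and $\varphi\to\frac\pi2$, caps are optimal up to a constant factor if and only if $n\cos^2\varphi$ stays bounded.

We do not determine the order of $N$ for $1\ll k\ll\sqrt{n\log n}$. Borsuk's theorem shows that (ii) cannot hold for all $k$.

**Lemma 2.** *(i) On $(0,\frac\pi2]$ the function $m(\omega)/\omega^{n-1}$ is nonincreasing and $m(\omega)/\sin^{n-1}\omega$ is nondecreasing.*

*(ii) $m(\omega)\le\exp(-\frac n2\cos^2\omega)$ for $\omega\le\frac\pi2$. If $k\ge1$, then $m\asymp r^{n-1}/\sqrt k$.*

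*(iii) Let $m_h$ be the measure of the cap*
$$U_h(x)=\Big\{p\in S:\ \langle x,p\rangle\ge\tau-\frac h{\nu\tau}\Big\}.$$
*Then $m_h\le e^{h/2}m$ for $h\le0$. If $k\ge\sqrt n$, then $m_h=(1+o(1))e^hm$ for $|h|\le\log n$.*

*Proof.* Part (i) and the first inequality in (ii) are standard. Let
$$T(s)=m(\arccos s)=\kappa_n\int_s^1(1-t^2)^{\frac{n-3}2}dt.$$
Comparing the integrand with the derivatives of $(1-t^2)^{\frac{n-1}2}$ and $t^{-1}(1-t^2)^{\frac{n-1}2}$ gives, for $0<s<1$,
$$\frac{(n-1)s}{1-s^2}\le-\frac{T'(s)}{T(s)}\le\frac{(n-1)s}{1-s^2}+\frac1s .$$
At $s=\tau$ this is the remaining claim in (ii). It also shows that $\frac d{dh}\log m_h\ge\frac{n-1}n$ for $h\le0$, as long as $m_h>0$. Finally, for $s=\tau-\frac h{\nu\tau}$ in the range of the last claim,
$$s=\tau\Big(1-\frac{hr^2}k\Big),\qquad 1-s^2=r^2\Big(1+O\Big(\frac{|h|}n\Big)\Big).\tag1$$
Hence $\frac d{dh}\log m_h=1+O(\frac{1+|h|}k)$, and we integrate. ∎

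The next lemma collects the results that we quote.

**Lemma 3.** *(i) A measurable subset of $S$ of angular diameter at most $2\omega<\pi$ has measure at most $m(\omega)$.*

*(ii) If $g\ge0$ is Lipschitz on $S$ and $\sigma(g>0)\le m(\omega)$ with $\omega<\frac\pi2$, then*
$$(n-1)\cot\omega\int g\,d\sigma\le\int|\nabla g|\,d\sigma.$$

*(iii) If $f,g\ge0$ are Borel functions on $\mathbb R^n$ with $f(x)g(y)\le e^{-\langle x,y\rangle}$ for all $x,y$, and $f$ has barycenter $0$, then $\int f\int g\le(2\pi)^n$.*

*(iv) A real random variable $Z$ with a log-concave density satisfies $P(Z\le EZ)\ge1/e$. If also $Z\ge0$, then $EZ^2\le2(EZ)^2$.*

*(v) Let $\xi_1,\dots,\xi_j$ be independent uniform unit vectors in $\mathbb R^{n-1}$, with $j\le2\mu$. With probability at least $1-2e^{-\mu}$,*
$$\sum_i\langle v,\xi_i\rangle^2\le C\Big(1+\frac\mu n\Big)|v|^2\qquad\text{for all }v.$$

Part (i) is the isodiametric inequality [BS]. Part (ii) is the spherical isoperimetric inequality combined with the coarea formula and Lemma 2(i). Part (iii) is the functional Santaló inequality [AKM], in the form proved in [L]. For (iv) see [LV] and [KPB], and for (v) see [V, Theorem 4.6.1].

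We deal with caps first. As in [CFR], we triangulate with the centers as vertices.

**Lemma 4.** *$M(n,\varphi)\,m\ge n/(\pi e)^2$.*

*Proof.* Let $p_1,\dots,p_M$ be the centers of a covering. Their convex hull contains the ball of radius $\tau$ about $0$, so $M>n$. Triangulate its boundary without new vertices. Each $x\in\mathbb R^n$ is then uniquely $\sum\lambda_i(x)p_i$, with nonnegative coefficients supported on the vertices of one simplex. For $x\in S$,
$$\sum_i\lambda_i(x)\langle x,p_i\rangle=1,\qquad \sum_i\lambda_i(x)\le\frac1\tau.\tag2$$
On a line parallel to $p_i$, the function $\lambda_i$ has slope $1$ wherever it is positive. So in polar coordinates with pole $p_i$ it equals
$$\ell_\alpha(\omega)=(\cos\omega-\sin\omega\cot\alpha)_+$$
for some $\alpha=\alpha_i(y)\in(0,\pi)$. Put $a(\alpha)=\int\ell_\alpha\,dm$. Integration by parts gives $\int\ell_\alpha(\omega)\cos\omega\,dm(\omega)=m(\alpha)/n$. Integrating (2), we get
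$$\sum_iE_y\,m(\alpha_i(y))=n,\qquad\sum_iE_y\,a(\alpha_i(y))\le\frac1\tau .$$

We have
$$\frac{a'(\alpha)}{m'(\alpha)}=\frac1{\sin^n\alpha}\int_0^\alpha\sin^{n-1}\omega\,d\omega.$$
This is increasing on $[\frac\pi2,\pi)$. On $(0,\frac\pi2]$ it equals $\int_0^1t^{n-1}(1-t^2\sin^2\alpha)^{-1/2}dt$, which is increasing as well. So $a(\alpha)$ is a convex function of $m(\alpha)$ that vanishes at $0$. Fix $\alpha<\frac\pi2$ with $m(\alpha)=\frac n{2M}$. Jensen's inequality and convexity give $a(\alpha)/m(\alpha)\le1/(n\tau)$.

Under the log-concave probability measure $\ell_\alpha\,dm/a(\alpha)$, the mean of $\cos\omega$ is therefore at least $\tau$. Since the cosine is concave on $[0,\alpha]$, the mean of $\omega$ is at most $\varphi$. By Lemma 3(iv) and the Cauchy–Schwarz inequality,
$$\frac{a(\alpha)^2}{e^2}\le\Big(\int_0^\varphi\ell_\alpha\,dm\Big)^2\le m(\varphi)\int\ell_\alpha^2\,dm .$$
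On $[0,\alpha]$ we have $\frac2\pi(\alpha-\omega)\le\ell_\alpha\sin\alpha\le\alpha-\omega$. Apply Lemma 3(iv) to $\alpha-\omega$ under $dm/m(\alpha)$. It shows that the last integral is at most $\frac{\pi^2}2a(\alpha)^2/m(\alpha)$. Hence $m(\varphi)\ge2m(\alpha)/(\pi e)^2$. ∎

The following three lemmas give the lower bound for arbitrary sets. They use regularization by quadratic functions, as in [LL]. For $o\in\mathbb R^n$ and a nonempty compact set $A$ we put
$$F(x)=\frac\nu2\big(|x-o|^2-r^2\big),\qquad G(x)=\max_{a\in A}\big(F(a)-2\nu|x-a|^2\big),\qquad W=\frac32G-F.$$

**Lemma 5.** *If $A$ has Euclidean diameter at most $2r$, there is a point $o$ in its convex hull for which*
$$\int_{\mathbb R^n}e^{W}dx\le\Big(\frac{2\pi e}\nu\Big)^{n/2}.$$

*Proof.* We have
$$W(x)=\nu\max_{a\in A}\Big(\frac34|a-o|^2-3|x-a|^2-\frac12|x-o|^2\Big)-\frac n4 .\tag3$$
A single $a$ already gives an integral proportional to $\exp((\frac34-\frac37)\nu|a-o|^2)$. So $\int e^W$ tends to infinity with $|o|$, and we choose $o$ to minimize it.

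The function $W+\frac72\nu|x|^2$ is convex. At its points of differentiability the maximizer $a=a(x)$ in (3) is unique, and
$$\nabla_oW=\nu\Big((x-o)-\frac32(a-o)\Big),\qquad\nabla_xW=\nu\big(6(a-o)-7(x-o)\big).$$
Both gradients have integral zero against $e^Wdx$, the first by minimality and the second by the Gaussian decay of $e^W$. So $x$ and $a(x)$ both have mean $o$. Thus $o$ is the barycenter of $e^W$ and lies in the convex hull of $A$.

Translate so that $o=0$. For $a,a'\in A$ the parallelogram law gives $F(a)+F(a')\le\frac\nu4|a+a'|^2$. Therefore
$$G(x)+G(y)\le\nu\max_{v\in\mathbb R^n}\Big(\frac14|v|^2-|v-x-y|^2\Big)=\frac\nu3|x+y|^2 .$$
It follows that $W(x)+W(y)\le\nu\langle x,y\rangle+n$. Apply Lemma 3(iii) to $f(x)=\exp(W(x/\sqrt\nu)-\frac n2)$ and $g(y)=f(-y)$. ∎

Markov's inequality alone would now lose a factor $\sqrt k$. We recover it from semiconvexity; compare [EL].

**Lemma 6.** *Let $k$ exceed a sufficiently large absolute constant, and let $A\subset S$ be a nonempty compact set of angular diameter at most $2\varphi$. There is a concave function $z$ on $\mathbb R^n$, Lipschitz with constant $B=801\nu$, such that $z\le0$ on $A$,*
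$$z(x)\ge200\,\nu\operatorname{dist}(x,A)^2-k\qquad\text{for }x\in S,\tag4$$
*and, for every $s>0$,*
$$\int_S(s-z)_+^2\,d\sigma\le C_s\,m.\tag5$$

*Proof.* Take $o$ from Lemma 5 and put $z_0=F-G$. For $x\in S$,
$$z_0(x)=\nu\min_{a\in A}\big(2|x-a|^2-\langle o,x-a\rangle\big).$$
Since $|o-a|\le2r$ and $\langle a,x-a\rangle\le0$, we have
$$\langle o,x-a\rangle\le\min\{2r,|o|\}\,|x-a|.\tag6$$
In particular $z_0\ge-n/2$ on $S$.

Choose a pole $u$ with $o=|o|u$, and put $J(t,\rho)=\rho^{n-2}E_y\,e^{W(tu+\rho y)}$. The area of $S^{n-2}$ has order $n(2\pi e/n)^{n/2}$, so Lemma 5 gives $\iint J\,dt\,d\rho\le Cr^n/n$.

Averages of log-convex functions are log-convex. Also, the second derivative of $(n-2)\log\rho$ is at least $-4\nu$ for $\rho\ge r/2$. Hence $\log J+\frac{11}2\nu(t^2+\rho^2)$ is convex there. By Jensen's inequality, at a point with $\rho\ge\frac34r$ the value of $J$ is at most $e^{11/2}$ times its mean over the disc of radius $\nu^{-1/2}$ about that point. So $J\le Cr^{n-2}$ at such points.

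On $S$ the function $F$ depends only on $\omega$, and $W=\frac12F-\frac32z_0$. With $q=\sin\omega/r$ we obtain
$$q^{n-2}\,E_y\,e^{-\frac32z_0}\le Ce^{-F/2}\qquad\text{for }q\ge\tfrac34.\tag7$$
By Lemma 2(i), the part of $S$ where $q<\frac34$ has measure at most $2(\frac34)^{n-1}m$.

Put $v=o$ if $|o|\le8\tau$ and $v=0$ otherwise, and define
$$z(x)=\nu\min_{a\in A}\big(800(1-\langle x,a\rangle)-\langle v,x-a\rangle\big).$$
This function is concave, $B$-Lipschitz and nonpositive on $A$. On $S$ the first term in the bracket is $400|x-a|^2$. Since $\min\{2r,8\tau\}\le9\tau r$, inequality (6) gives $\langle v,x-a\rangle\le9\tau r|x-a|$, and (4) follows. We prove (5) in the two cases separately.

Let $|o|\le8\tau$. Then $z\ge z_0$ on $S$. The part where $q<\frac34$ contributes at most $2(s+n)^2(\frac34)^{n-1}m\le C_sm$. Elsewhere we use $|x-o|\ge\sin\omega$, which gives $F\ge\frac n2(q^2-1)\ge n\log q$. Then
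$$q^{n-2}E_y(s-z_0)_+^2\le C_s\min\{q,1/q\}^{n/2}.$$
For $q\ge1$ this follows from (7) and $(s-z_0)_+^2\le C_se^{-3z_0/2}$. For $\frac34\le q\le1$ use $(s-z_0)_+^2\le C_se^{-z_0/2}$ and $E_ye^{-z_0/2}\le(E_ye^{-3z_0/2})^{1/3}\le Cq^{-n/2}$. Next,
$$\int_0^{\pi/2}\min\{q,1/q\}^{n/2}d\omega\le\frac{Cr}{n\tau}.$$
Indeed, where $\cos\omega\ge\tau/2$ we have $d\omega\le\frac{2r}\tau dq$. The remaining interval has length at most $\tau$, and on it $q^{n/2}\ge(1+\frac{3\tau^2}{4r^2})^{n/4}\ge\frac{3k}{16r^2}$. Thus the part where $q\ge\frac34$ contributes at most $C_s\kappa_nr^{n-1}/(n\tau)\le C_sm$, by Lemma 2(ii).

Let $|o|>8\tau$, and put $\beta=n|o|^2\ge64k$. Now $\tau<\frac18$, so $\nu\le2n$ and $m\ge e^{-2k}\ge e^{-\beta/32}$. Since $z\ge0$ on $S$, it is enough to show that $\sigma(z\le s)\le C_sm$.

The parts of $S$ where $q<\frac34$ or $\cos\omega\ge|o|/4$ have total measure at most $3m$. On the rest we have $\sin\omega\ge\frac12$ and
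$$F=\frac\nu2\big(\tau^2+|o|^2-2|o|\cos\omega\big)\ge\frac\beta4+\sqrt n\Big(\frac{|o|}4-\cos\omega\Big).$$
Hence $\kappa_n\int e^{-F/2}d\omega\le Ce^{-\beta/8}$ over these angles. Moreover, $z\le s$ implies $z_0\le2s+\sqrt{2s\beta}$. By (7), the remaining measure is at most
$$C\exp\Big(3s+\frac32\sqrt{2s\beta}-\frac\beta8\Big)\le C_se^{-\beta/16}\le C_sm.\qquad∎$$

**Lemma 7.** *There is an absolute constant $s>0$ with the following property. If $k$ and the sets $A_1,\dots,A_N$ are as in Lemma 6 and the sets cover $S$, then the associated functions satisfy*
$$\sum_{i=1}^N\int_S(s-z_i)_+^2\,d\sigma\ge2k.$$

*Proof.* Fix $0<\eta\le k$. For $x\in S$ consider
$$L_x(w,\lambda)=\sum_i\lambda_iz_i(w)+\frac\eta2|\lambda|^2+2B(\langle w,x\rangle-1),$$
where $|w|\le1$ and $\lambda$ is a probability vector. This is concave in $w$ and strictly convex in $\lambda$. So it has a saddle point $(w,\lambda)$, and $\lambda=\lambda(x)$ is unique. Let $f_\eta(x)$ be the saddle value.

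Every supergradient of $L_x(\cdot,\lambda)$ has length at least $B$. Hence $|w|=1$, and some supergradient at $w$ equals $tw$ with $t\ge B$. For $w'\in S$ and every probability vector $\lambda'$ we get
$$L_x(w,\lambda')-L_x(w',\lambda)\ge\frac\eta2|\lambda-\lambda'|^2+\frac B2|w-w'|^2 .$$
Let $(w',\lambda')$ be a saddle point for $x'$, and add the corresponding inequality for $L_{x'}$. This gives
$$\eta|\lambda-\lambda'|^2+B|w-w'|^2\le2B\langle w-w',x-x'\rangle .$$
So $x\mapsto\lambda(x)$ is Lipschitz with constant $\sqrt{B/\eta}$.

Choose $j$ with $w\in A_j$. Testing the saddle point against $x$ and against the $j$-th unit vector, and using (4), we find
$$-k\le L_x(x,\lambda)\le f_\eta(x)\le\frac\eta2-B|w-x|^2.\tag8$$
Thus $|w-x|\le\tau r/20$. If $\lambda_i>0$, the minimality of $\lambda$ gives
$$z_i(w)+\eta\lambda_i\le z_j(w)+\eta\lambda_j\le k,$$
and so $\operatorname{dist}(w,A_i)\le\tau r/10$ by (4). Therefore the set $\{x:\lambda_i(x)>0\}$ has angular diameter at most $2\varphi'$, where $\varphi'=\varphi+\tau r/5$. We have $\varphi'<\frac\pi2$ and $\cot\varphi'\ge\frac23\cot\varphi$. Parts (i) and (ii) of Lemma 3, applied to $\lambda_i^2$, give
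$$\int\lambda_i^2\,d\sigma\le\frac{2\sqrt{B/\eta}}{(n-1)\cot\varphi'}\int\lambda_i\,d\sigma\le\frac C{\sqrt{k\eta}}\int\lambda_i\,d\sigma .$$
Summing over $i$, we get $\int|\lambda|^2d\sigma\le C/\sqrt{k\eta}$.

As a function of $\eta$, the value $f_\eta(x)$ is a minimum of affine functions, and its derivative is $\frac12|\lambda(x)|^2$. By (8), $f_\eta\le\eta/2$. Hence
$$\int f_k\,d\sigma\le\frac12\int_0^k\frac{C\,d\eta}{\sqrt{k\eta}}=C.$$
On the other hand, $\lambda_i(z_i-s)+\frac k2\lambda_i^2\ge-\frac1{2k}(s-z_i)_+^2$. So (8) with $\eta=k$ gives
$$f_k(x)\ge s-\frac1{2k}\sum_i(s-z_i(x))_+^2.$$
Integrate and take $s=C+1$. ∎

We turn to the construction. In the next two lemmas $n$ is sufficiently large, $k\ge\sqrt{n\log n}$ and $H=\lceil0.6\log n\rceil$. The set of centers $X$ is a Poisson process on $S$ with intensity $(Kk/m)\sigma$, where $K$ is a constant.

**Lemma 8.** *There is an absolute constant $b>2$ such that, for each $K_0\ge1$, the following holds when $K$ is large enough in terms of $K_0$. Let $1\le h\le H$, let $v\in S$, and let $D\subset U_{h-b}(v)$ be a Borel set with $\sigma(D)\ge\frac12m_{h-b}$. Put*
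$$\rho_h^2=\frac1\nu\min\{8h,\tau^{-2}\}.$$
*With probability at least $1-e^{-18hk}$, for every $y\in S$ with $|y-v|\le\rho_h$, the cap $U_{h-1}(y)$ contains at least $K_0k$ points of $X\cap D$.*

*Proof.* The expected number of centers in $U_{h-b}(v)$ is $\mu\ge\frac12Ke^{-b}hk$. For such a center $p$, let $\xi_p$ be the direction of its component orthogonal to $v$. These directions are independent and uniform.

We use the Poisson tail bounds and Lemma 3(v). With probability at least $1-4e^{-\mu/16}$, the set $D$ contains at least $\mu/4$ centers, the cap $U_{h-b}(v)$ contains at most $2\mu$, and the inequality of Lemma 3(v) holds for the $\xi_p$.

Put $t=\tau-\frac{h-b}{\nu\tau}$. By (1), $0<t\le2\tau$ and $1-t^2\le4r^2$. For $y$ as in the statement and $p\in U_{h-b}(v)$,
$$\langle y,p\rangle\ge t\big(1-\tfrac12\rho_h^2\big)-2r|\langle y-v,\xi_p\rangle|.$$
Since $\nu\tau^2\rho_h^2\le1$, we have $p\in U_{h-1}(y)$ unless $2\nu\tau r|\langle y-v,\xi_p\rangle|>b-2$. If $\mu\ge hk$, then
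$$\sum_p\big(2\nu\tau r\langle y-v,\xi_p\rangle\big)^2\le C\min\{8hk,n\}\Big(1+\frac\mu n\Big)\le C'\mu$$
with an absolute constant $C'$. Choose $b$ with $(b-2)^2\ge8C'$. Then at least $\mu/8$ centers of $D$ lie in $U_{h-1}(y)$. Finally choose $K$ so large that $\mu\ge\max\{300,8K_0\}\,hk$. ∎

For $x\in S$, let $h(x)$ be the least integer $h\ge0$ for which $U_h(x)$ contains at least $K_0k$ centers, or $\infty$ if there is none. The reflection of $x$ in $p$ is $R_px=2\langle x,p\rangle p-x$.

A point $w\in S$ is *blocked* if there is $y\in S$ with $1\le h(y)\le H$ and $\nu|y-w|^2\le8h(y)$.

A center $p$ is *admissible* for $x$ if $h(x)\le H$, $p\in U_{h(x)}(x)$, and $R_px$ is not blocked.

**Lemma 9.** *(i) The points for which a given center is admissible form a set of angular diameter at most $2\varphi$.*

*(ii) For suitable absolute constants $K_0$ and $K$, each fixed $x\in S$ has an admissible center with probability at least $1-3n^{-3n}$.*

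*Proof.* (i) Let $p$ be admissible for $x$ and $y$, with $h(x)\le h(y)=h$. Then $\nu|y-R_px|^2\ge8h$. This is trivial for $h=0$, and otherwise holds because $R_px$ is not blocked. Therefore
$$\langle x,y\rangle=2\langle x,p\rangle\langle y,p\rangle-1+\frac12|y-R_px|^2\ge2\Big(\tau-\frac h{\nu\tau}\Big)^2-1+\frac{4h}\nu\ge\cos2\varphi .$$

(ii) We first reveal the centers in $U_H(x)$. Their expected number lies between $n^{1.1}$ and $n^{1.7}$. So, except with probability $n^{-3n}$, their number lies between $K_0k$ and $n^2$, and then $h(x)\le H$. Given this number, list them as independent uniform points of $U_H(x)$. Let $\xi_p$ be the direction of the component of $p$ orthogonal to $x$.

Call $p$ exceptional if $p\in U_{-k/100}(x)$, or if $\langle\xi_p,\xi_{p'}\rangle>\frac1{100}$ for an earlier center $p'$. By Lemma 2, a center is exceptional with conditional probability at most $e^{-k/200}+n^2e^{-cn}\le e^{-c'k}$, given the earlier ones. The probability that at least $j$ centers are exceptional is thus at most $(n^2e^{-c'k})^j$. Since $k^2\ge n\log n$, there is an absolute constant $K_1$ such that, except with probability $n^{-3n}$, at most $K_1k$ centers are exceptional. We put $K_0=K_1+4$ and take $K\ge2$ from Lemma 8.

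Condition on an outcome in $U_H(x)$ with these properties. Let
$$l=\Big\lceil\frac{3n\log n}k\Big\rceil\le4\sqrt{n\log n}\le4k.$$
Choose nonexceptional centers $p_1,\dots,p_l$ in $U_{h(x)}(x)$, and put $w_j=R_{p_j}x$. It suffices to show that all the $w_j$ are blocked with probability at most $e^{-kl}\le n^{-3n}$.

We have $\langle x,p_j\rangle\ge(1-o(1))\tau$ and $1-\langle x,p_j\rangle^2\ge0.97r^2$. So the component of $w_j$ orthogonal to $x$ has direction $\xi_{p_j}$ and squared length at least $3.8\tau^2r^2$. Consequently,
$$|w_i-w_j|^2\ge7.5\,\tau^2r^2\quad(i\ne j),\qquad|w_j-x|^2\ge3.8\,r^2.\tag9$$

For each $j$ and each integer $1\le h\le H$, cover the set $\{y\in S:\nu|y-w_j|^2\le8h\}$ by balls of radius $\rho_h$ centered in that set. Let $V_{j,h}$ be the set of their centers. One ball is enough if $8h\tau^2\le1$, and otherwise $(1+2\tau\sqrt{8h})^n$ balls are enough. In both cases we can arrange $\#V_{j,h}\le e^{16hk}$.

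Fix a choice of $h_j$ and $v_j\in V_{j,h_j}$ for $j=1,\dots,l$. We have $|v_j-w_j|=o(\tau r)$ and $\tau^2\ge(\log n)/k$. By (9), the points $x,v_1,\dots,v_l$ have mutual squared distances at least
$$\Delta=\frac{7r^2\log n}k.$$
Let $v,v'$ be two of them, and let $1-b\le g\le H$. Then $|\frac{v+v'}2|\le1-\frac\Delta8$ and $\frac18\nu\tau^2\Delta=\frac78\log n$. So $U_g(v)\cap U_H(v')$ is empty or lies in
$$U_{g'}\Big(\frac{v+v'}{|v+v'|}\Big),\qquad g'=\frac{g+H}2-0.87\log n .$$
By Lemma 2(iii), its measure is at most $Cn^{-0.57}m_g$. Since $l\,n^{-0.57}=o(1)$, the sets
$$D_j=U_{h_j-b}(v_j)\setminus\Big(U_H(x)\cup\bigcup_{i\ne j}U_H(v_i)\Big)$$
satisfy $\sigma(D_j)\ge\frac12m_{h_j-b}$. They are disjoint from one another and from $U_H(x)$. Hence the events of Lemma 8 for the triples $(h_j,v_j,D_j)$ are independent under our conditioning. They all fail with probability at most $\prod_je^{-18h_jk}$.

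Suppose that each $w_j$ is blocked, by a point $y_j$. Put $h_j=h(y_j)$, and choose $v_j\in V_{j,h_j}$ within $\rho_{h_j}$ of $y_j$. The cap $U_{h_j-1}(y_j)$ contains fewer than $K_0k$ centers, so for this choice all $l$ events fail. Summing over the choices, we bound the probability by
$$\Big(\sum_{h\ge1}e^{16hk-18hk}\Big)^l\le e^{-kl}.\qquad∎$$

The last lemma passes to higher dimensions while keeping $k$ fixed.

**Lemma 10.** *Let $n=n_1+\dots+n_t$ with $n_j\ge2$ and $n_j>k$, and define $\varphi_j\in(0,\frac\pi2)$ by $n_j\cos^2\varphi_j=k$. Then*
$$N(n,\varphi)\le\sum_jN(n_j,\varphi_j),\qquad M(n,\varphi)\le\sum_jM(n_j,\varphi_j).$$
*In particular, if $s$ is a positive integer, $k\le s$ and $n\ge4s$, then $M(n,\varphi)\le C_sn$.*

*Proof.* Split the coordinates into blocks of sizes $n_j$, with projections $P_j$. Each $x\in S$ has a block with $|P_jx|^2\ge n_j/n$. Label $x$ by one such $j$ and by a set containing $\hat x=P_jx/|P_jx|$ in an optimal covering of $S^{n_j-1}$.

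The nearest point map onto the ball of radius $\sqrt{n_j/n}$ is odd and $1$-Lipschitz. So if $x$ and $y$ have the same label,
$$|x+y|\ge|P_jx+P_jy|\ge\sqrt{n_j/n}\,|\hat x+\hat y|\ge2\sqrt{n_j/n}\cos\varphi_j=2\tau .$$
Likewise, for a unit vector $p$ in the $j$-th block, $\langle\hat x,p\rangle\ge\cos\varphi_j$ implies $\langle x,p\rangle\ge\tau$. For the last claim take $4s\le n_j\le8s$, so that $\varphi_j\ge\frac\pi3$. ∎

*Proof of Theorem 1.* (i) Lemma 3(i) gives $Nm\ge1$, which is enough when $k$ is bounded. Otherwise take an optimal covering and replace its sets by their closures. Lemmas 6 and 7 give $2k\le C_sNm$ with an absolute constant $s$.

(ii) A maximal $\varphi$-separated set and Lemma 2(i) give $Nm\le2^{n-1}$. So we may assume that $n$ is large. Let $Y$ be a maximal subset of $S$ with mutual angles at least $r/n$. By Lemma 2(i), $\#Y\le(4n)^n/m$.

Assign each point of $Y$ to an admissible center if it has one, and make each remaining point a class by itself. By Lemma 9, all classes have angular diameter at most $2\varphi$, and their expected number is at most
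$$\frac{Kk}m+3n^{-3n}\,\#Y\le\frac{(K+1)k}m .$$
The angular $r/n$-neighborhoods of the classes cover $S$. Hence
$$N\Big(n,\varphi+\frac{\sin\varphi}n\Big)\le\frac{(K+1)\,n\cos^2\varphi}{m(\varphi)}.$$
Apply this with $\psi=\varphi-r/n$ in place of $\varphi$. We have $\tau\le\cos\psi\le2\tau$ and $\psi+\frac{\sin\psi}n\le\varphi$. Also $m(\psi)\ge m/e$, by Lemma 2(i). This proves (ii).

(iii) If $k$ is bounded, the claim follows from the last statement of Lemma 10, or from $Nm\le2^{n-1}$ when $n$ is bounded too. So let $k$ be large, and let $d$ be the largest integer with $d\log d\le k^2$. Then
$$d\le n,\qquad d\asymp\frac{k^2}{\log k},\qquad\frac{k^2}d\le\log d+1.$$
Split $n$ into $t=\lceil n/d\rceil$ parts $n_j$ that are as equal as possible. Then $2k<d/3\le n_j\le d$ and
$$\frac1{n_j}\le\frac1d+\frac1n+O(d^{-2}).$$
Since $n_j\log n_j\le k^2$, part (ii) applies to each pair $(n_j,\varphi_j)$.

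We have $k^3/d^2\le C$. So, by Lemma 2(ii), in every dimension $n'\ge d/3$ the cap of radius $\arccos\sqrt{k/n'}$ has measure of order
$$\frac1{\sqrt k}\exp\Big(-\frac k2-\frac{k^2}{4n'}\Big).$$
Lemma 10 now gives
$$N(n,\varphi)\,m\le Ck\sum_{j=1}^t\exp\Big(\frac{k^2}{4n_j}-\frac{k^2}{4n}\Big)\le Ck\,\frac nd\,d^{1/4}\le Cn\,\frac{\log k}{\sqrt k}.$$

(iv) This is Lemma 4. ∎
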